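\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{conjA}[thmA]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ts}{\otimes}
\newcommand{\tr}{\operatorname{tr}}

\title{Vector bundles on surfaces without RC-positive metrics}
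\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Yang's conjecture that a vector bundle over a projective manifold has an RC-positive Hermitian metric whenever its dual is not pseudo-effective. On every smooth projective surface of Picard number at least two, and in every rank at least three, we construct a bundle $F$ such that $\cO_F(1)$ is $1$-ample but $F$ has no RC-positive metric. Thus the top-degree converse of the Andreotti--Grauert theorem, which holds for line bundles, fails for vector bundles. The proof is a blow-up analysis of an order-preserving obstacle problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the passage from algebraic positivity to curvature positivity. Following Yang \cite{Yang18}, a Hermitian holomorphic vector bundle $(F,h)$ is \emph{RC-positive} if, for every point $x$ and every nonzero $v\in F_x$, there is a tangent vector $\zeta$ at $x$ with
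$$R^h(\zeta,\bar\zeta,v,\bar v)>0.$$
Metrics with positive Hermitian--Yang--Mills tensor have this property. Li, Zhang and Zhang \cite{LZZ} determined when they exist, and Xiong, Yang and Yau \cite{XYY} showed that the tensor can then be prescribed.

\begin{thmA}[\cite{XYY}]\label{thmA}
Let $F$ be a holomorphic vector bundle over a compact Gauduchon manifold $(M,\om)$. If all quotient sheaves of $F$ of positive rank have positive degree, then every positive Hermitian tensor $P$ equals $\Lambda_\om(\sqrt{-1}R^h)$ for some metric $h$ on $F$.
\end{thmA}

RC-positivity is weaker than this degree condition, as the tangent bundles of K3 surfaces show \cite{CW,QSZ}. Its basic algebraic consequence is that $F^*$ is not pseudo-effective. This means that the tautological line bundle $\cO_{F^*}(1)$, on the bundle of hyperplanes of $F^*$, is not pseudo-effective. Over a projective manifold of dimension $n$, it is equivalent to say that $\cO_F(1)$ is $(n-1)$-ample, or that $\cO_{F^*}(-1)$ is RC-positive \cite[Section~4]{Yang20}. Yang conjectured that there is no other obstruction.

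\begin{conjA}[{\cite[Conjecture~4.9]{Yang20}}]\label{conj}
A vector bundle $F$ over a projective manifold of dimension $n$ is RC-positive if and only if $\cO_F(1)$ is $(n-1)$-ample.
\end{conjA}

The conjecture holds for line bundles \cite{Yang19} and over curves \cite{CF90}. Wu \cite{Wu} obtained RC-positivity from a stronger, uniform curvature hypothesis on $\cO_F(1)$. Our main result shows that the conjecture is false.

\begin{thm}\label{main}
Let $X$ be a smooth projective surface of Picard number at least two, and let $r\geq3$. There is a vector bundle $F$ of rank $r$ on $X$ such that $F^*$ is not pseudo-effective and $F$ has no RC-positive Hermitian metric.
\end{thm}

By the equivalences just recalled, we obtain:

\begin{cor}
For these bundles, $\cO_F(1)$ is $1$-ample and $\cO_{F^*}(-1)$ is RC-positive. Yet every Hermitian metric $h$ on $F$ admits a nonzero vector $v$ for which the $(1,1)$-form $R^h(\cdot,\cdot,v,\bar v)$ is negative semidefinite.
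\end{cor}

All the examples come from one bundle of rank two on the plane. For a bundle $V$ we write $\xi=c_1(\cO_V(1))$, and we omit pull-backs from the notation.

\begin{thm}\label{plane}
Let $\om$ be a K\"ahler form on $\PP^2$. There is a vector bundle $V$ with a resolution
\begin{equation}\label{steiner}
0\longrightarrow\cO(-2)^{6}\stackrel{A}{\longrightarrow}\cO(-1)^{8}\longrightarrow V\longrightarrow0
\end{equation}
such that, for all small $\eps>0$, the class $\xi-\eps[\om]$ is not pseudo-effective, but there is no metric $h$ on $V^*$ for which $R^h+\eps\,\om\ts h$ is RC-positive.
\end{thm}

The obstruction is provided by the next theorem. A \emph{weight} on a vector bundle is a function $\vp$ on the complement of the zero section with $\vp(\lambda v)=\vp(v)+\log|\lambda|^2$. We call $\vp$ \emph{quasi-Hermitian} if almost every fibre carries a Hermitian inner product $k$ with $|\vp-\log k|\leq5$. Here and below $k(v)=|v|_k^2$.

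\begin{thm}\label{analytic}
Let $V$ be a vector bundle of rank two on a smooth projective surface $X$ with a K\"ahler form $\om$. Assume that
\begin{equation}\label{hyp}
\begin{gathered}
V\text{ is nef},\qquad \det V\text{ is ample},\qquad c_1(V)^2=c_2(V),\\
D\cdot\xi^2>0\ \text{ for every prime divisor $D$ of the projectivization of $V$}.
\end{gathered}
\end{equation}
Suppose that for every $\eps>0$ there is a metric $h$ on $V^*$ such that $R^h+\eps\,\om\ts h$ is RC-positive. Then $V^*$ carries a quasi-Hermitian plurisubharmonic weight.
\end{thm}

In outline, the proof resembles the proof of Theorem~\ref{thmA}. There, an order-preserving flow with a prescribed positive term gives a one-sided bound. If the opposite bound fails, the metrics are divided by their supremum, and a blow-up analysis in the manner of Uhlenbeck and Yau \cite{UY86} produces an object that the algebraic hypothesis forbids. The flow itself cannot converge on $V^*$, whose degree is negative; our argument works with weights.

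We prescribe a small positive form on $X$ and take the largest weight below $\log h$ that is plurisubharmonic up to this form. An order-preserving iteration makes the prescribed form proportional to the fibre integral of the square of the resulting curvature. For that choice, the Monge--Amp\`ere measure on the space of \emph{pairs} of lines is almost entirely carried by pairs at which the weight touches $\log h$. At such pairs Hadamard's inequality for $h$ is available. We then normalize the weights by their supremum. If a fixed fraction of the contact pairs stays at moderate depth, the limit weight is quasi-Hermitian. Otherwise the associated $L^2$ metrics on $V^*\ts\det V^*$ concentrate a current in the class $c_1(V)$, and subtracting it leaves a plurisubharmonic Hermitian weight on $V^*$.

\begin{remark}
The Griffiths conjecture was recently disproved by Du and Xie \cite{DX} and by OpenAI \cite{OAI}; see also \cite{LW}. Those examples do not bear directly on Conjecture~\ref{conj}, since ample bundles are RC-positive by Theorem~\ref{thmA}. In Section~\ref{sec6} we do borrow from \cite{DX} the device of intersecting a generic algebraic condition with an analytically open obstruction in a moduli space. Estimating volumes on the contact set of an envelope is an idea from the work of Berman \cite{Ber19} and Witt Nystr\"om \cite{WN19}. The auxiliary envelope in Proposition~\ref{shallow} is modelled on Darvas, Di Nezza and Lu \cite{DDL}.
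\end{remark}

\begin{remark}
The argument depends on the base being a surface. It does not decide Conjecture~\ref{conj} for untwisted bundles of rank two. Nor does it decide whether weak RC-positivity implies RC-positivity \cite[Question~7.11]{Yang18}.
\end{remark}

\section{Background materials}

Until the end of Section~\ref{sec5}, $V$ satisfies \eqref{hyp} and $E=V^*$. Let $\pi:Y\to X$ be the bundle of lines in $E$, and let $W=Y\times_XY$. Subscripts $1$ and $2$ denote pull-back by the two projections $W\to Y$. We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and abbreviate plurisubharmonic to psh.

For a weight $\vp$ on $E$, the current $dd^c\vp$ descends to $Y$ and represents $\xi$. A Hermitian metric $h$ on a vector bundle is RC-positive exactly when $dd^c\log h$ has a negative eigenvalue everywhere. The negative directions are never tangent to the fibres.

Theorem~\ref{analytic} does not depend on the choice of $\om$. We fix a metric $h_0$ on $E$ for which $\om:=\frac12dd^c\log\det h_0$ is K\"ahler. Put
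$$\vp_0=\log h_0,\qquad \theta=dd^c\vp_0,\qquad \om_Y=\theta+C_0\om,$$
where $C_0\geq1$ is so large that $\om_Y$ is K\"ahler. Since $\xi$ is nef, $\xi+t[\om]$ is a K\"ahler class for every $t>0$. We have $\pi_*\theta^2=2\om$, and therefore
\begin{equation}\label{numbers}
\xi^3=c_1(V)^2-c_2(V)=0,\qquad \xi^2\cdot\gamma=2[\om]\cdot\gamma\quad\text{for }\gamma\in H^{1,1}(X,\mathbb R).
\end{equation}

The fibrewise Monge--Amp\`ere energy of a continuous, fibrewise psh weight is the continuous function
$\cE(\vp)=\frac12\pi_*\big((\vp-\vp_0)(dd^c\vp+\theta)\big)$ on $X$. The map $\cE$ preserves order, commutes with adding constants, and satisfies
\begin{equation}\label{energy}
\pi_*(dd^c\vp+t\om)^2=2(1+t)\om+2dd^c\cE(\vp).
\end{equation}

For an inner product $k$ on $E_x$, put
$$\theta_k=dd^c\log k,\qquad d_k(v_1,v_2)^2=\frac{|v_1\wedge v_2|_k^2}{k(v_1)k(v_2)}\leq1 .$$
Then $\theta_k$ is a probability measure on $Y_x$. If $\vp$ is a psh weight on $E_x$ and $w=\vp-\log k$, Green's formula gives
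\begin{equation}\label{green}
\sup_{Y_x}w\leq\int_{Y_x}w\,\theta_k+1 .
\end{equation}
We write $d_0=d_{h_0}$. By the Poincar\'e--Lelong formula on $W$,
\begin{equation}\label{PL}
dd^c\log d_0^2\geq2\om-\theta_1-\theta_2 .
\end{equation}

We use standard pluripotential theory as presented in \cite{Dem,GZ}, in particular the following two results. The first is the comparison principle.

\begin{lemma}\label{comparison}
Let $\Xi$ be a K\"ahler form on a compact manifold, and let $S$ be a smooth closed positive form of bidimension $(p,p)$. If $g$ is $\Xi$-psh, then for every $c\in\mathbb R$,
$$\int_{\{g>c\}}(\Xi+dd^cg)^p\wedge S\leq\int_{\{g>c\}}\Xi^p\wedge S .$$
If $p=1$ and $g$ is any smooth function, then $\int_{\{g<c\}}dd^cg\wedge S\geq0$.
\end{lemma}

\begin{thm}[\cite{Ber19,DR16}]\label{envelope}
Let $g$ be the minimum of finitely many smooth functions $g_i$ on a compact K\"ahler manifold $(M,\Xi)$. The largest $\Xi$-psh function $q\leq g$ has bounded Laplacian, and its Monge--Amp\`ere measure is carried by $\{q=g\}$. Moreover $dd^cq=dd^cg_i$ almost everywhere on $\{q=g_i\}$.
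\end{thm}

For a weight $\vp$ with $f=\vp-\vp_0$, let $B_\vp$ be the Hermitian metric on $E$ dual to
\begin{equation}\label{L2}
\|\ell\|^2=2\int_{Y_x}\frac{|\ell(v)|^2}{h_0(v)}\,e^{-3f}\,\theta,\qquad \ell\in V_x .
\end{equation}
The map $\vp\mapsto B_\vp$ preserves order on each fibre. Since $\theta_h=\det(h/h_0)(h_0/h)^2\theta$ on $Y_x$, we have
\begin{equation}\label{BH}
B_{\log h}=\det(h/h_0)\,h .
\end{equation}
Up to a constant, \eqref{L2} is the $L^2$ metric on $\pi_*(K_{Y/X}\ts\cO(3))=V\ts\det V$, with the factor $\det V$ measured by $h_0$. This metric is Nakano semipositive when $\vp$ is smooth and psh, by Berndtsson \cite[Theorem~1.2]{Bern09}. Adding a local potential of $t\om$ to a smooth weight $\vp$, we obtain
\begin{equation}\label{bern}
dd^c\vp\geq-t\om\quad\Longrightarrow\quad dd^c\log B_\vp\geq-(2+3t)\om .
\end{equation}

The function that we shall compare is
\begin{equation}\label{G}
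G_\vp=\log B_\vp(v_2)+\log|v_1\wedge v_2|_{h_0}^2-\vp(v_1)-2\vp(v_2).
\end{equation}
It is homogeneous of degree zero in each variable, so it is a function on $W$.

\begin{lemma}\label{lemG}
Let $\vp$ be a smooth weight with $\Om=dd^c\vp+t\om\geq0$.
\begin{enumerate}
\item $G_\vp$ is $(\Om_1+2\Om_2)$-psh.
\item Let $h$ be an inner product on $E_x$ with $\vp\leq\log h$ on $E_x$. If $\log h(v_i)\leq\vp(v_i)+s$ for $i=1,2$, then $G_\vp(v_1,v_2)\leq3s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{PL} and \eqref{bern}. In (2), monotonicity and \eqref{BH} give
$$B_\vp(v_2)\,|v_1\wedge v_2|_{h_0}^2\leq h(v_2)\,|v_1\wedge v_2|_h^2\leq h(v_1)h(v_2)^2 .\qedhere$$
\end{proof}

\section{An obstacle problem with a prescribed positive form}

To treat bundles of rank three we need obstacles slightly more general than $\log h$.

\begin{defn}\label{obstacle}
An \emph{$\eps$-obstacle} is a weight $u$ on $E$ with the following properties.
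\begin{enumerate}
\item[(a)] It is the minimum of finitely many smooth weights $u_i$, and $dd^cu_i-\eps\om$ has a negative eigenvalue at each point where $u=u_i$.
\item[(b)] Each fibre $E_x$ carries an inner product $h_x$ such that $u\geq\log h_x-\eps$, and such that every psh weight on $E_x$ lying below $u$ lies below $\log h_x$.
\end{enumerate}
\end{defn}

Under the hypothesis of Theorem~\ref{analytic}, the weights $\log h$ provide $\eps$-obstacles for all $\eps>0$.

In this section $\eta>0$ is small, $\tau=\eta^2$, and $u$ is an $\eps$-obstacle with $\eps=\tau/3$. The constants depend only on $(X,E,h_0)$. For a continuous $\om$-psh function $\psi$ on $X$, put
$$\om_\psi=\om+dd^c\psi,\qquad u^\psi=\frac{u+\eta\psi-\tau\vp_0}{1-\tau}.$$
Let $P\psi$ be the largest weight $\phi\leq u^\psi$ with $dd^c\phi+\eta\om\geq0$. The operator $P$ preserves order, and $P(\psi+c)=P\psi+\eta c/(1-\tau)$ for constants $c$. In particular it is Lipschitz for the uniform norm, so $P\psi$ is continuous by approximation and Theorem~\ref{envelope}.

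\begin{lemma}\label{contact}
Let $\phi=P\psi$ and $\Theta=dd^c\phi+\eta\om$. Then
$$\int_{\{\phi<u^\psi\}}\Theta^2\wedge\om_\psi\leq C\eta .$$
\end{lemma}

\begin{proof}
Suppose first that $\psi$ is smooth, so that Theorem~\ref{envelope} applies. At almost every point of the contact set $\{\phi=u^\psi\}$ there is an index $i$ with $u=u_i$ and
$$(1-\tau)\Theta=dd^cu_i+\eta\,dd^c\psi-\tau\theta+(1-\tau)\eta\om\leq dd^cu_i+\eta\om_\psi+C_0\tau\om .$$
Set $\gamma=\big(\eta\om_\psi+(C_0+1)\tau\om\big)/(1-\tau)\geq0$. By (a), $\Theta-\gamma$ has a negative eigenvalue at such a point. Hence either $\Theta^3=0$ or $\tr_\Theta\gamma\geq1$ there, and in both cases $\Theta^3\leq3\Theta^2\wedge\gamma$. Since $\Theta^3$ vanishes off the contact set, \eqref{numbers} gives
\begin{align*}
3\int_{\{\phi<u^\psi\}}\Theta^2\wedge\gamma&\leq3\int_Y\Theta^2\wedge\gamma-\int_Y\Theta^3\\
&=\Big(6(1+\eta)\big(\eta+O(\eta^2)\big)-6\eta-3\eta^2\Big)\int_X\om^2=O(\eta^2).
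\end{align*}
This proves the claim, because $\gamma\geq\eta\om_\psi$.

A continuous $\psi$ is a uniform limit of smooth $\om$-psh functions. The envelopes then converge uniformly and the measures converge weakly. Each compact subset of the open set $\{\phi<u^\psi\}$ eventually misses the contact sets, so the estimate persists.
\end{proof}

\begin{prop}\label{fixed}
There is a continuous $\om$-psh function $\psi$ such that
$$\pi_*(dd^cP\psi+\eta\om)^2=2(1+\eta)\,\om_\psi .$$
\end{prop}

\begin{proof}
By \eqref{energy}, the map $\psi\mapsto\cE(P\psi)/(1+\eta)$ preserves the complete metric space of continuous $\om$-psh functions. It preserves order and multiplies added constants by $\eta/((1-\tau)(1+\eta))<1$. It is therefore a contraction. Its fixed point has the required property, again by \eqref{energy}.
\end{proof}

The term $\tau\vp_0$ in $u^\psi$ forces all the contact points of a fibre to lie at nearly the same depth.

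\begin{lemma}\label{window}
Let $\phi$ be a psh weight on $E_x$ and put $\vp=(1-\tau)\phi+\tau\vp_0$. Suppose that $\vp\leq\log h$, and let $a$ be the smaller eigenvalue of $h$ with respect to $h_0$. If $\log h(v)\leq\vp(v)+\tau$, then
$$\log a-\tau\leq\vp(v)-\vp_0(v)\leq\log a+\log(1+e^2/\tau).$$
\end{lemma}

\begin{proof}
The lower bound is clear. Choose coordinates with $h_0=|z_1|^2+|z_2|^2$ and $h=a|z_1|^2+b|z_2|^2$. The upper bound is clear if $z_2=0$, so let $v=(z,1)$ and $r=|z|^2$. The subharmonic function $(1-\tau)\phi(\cdot,1)$ lies below $q(|\cdot|^2)$, where
$$q(r)=\log(ar+b)-\tau\log(1+r).$$
Put $r_0=\tau b/a$. If $r<r_0$, the maximum principle gives
$$\log b-\tau\log(1+r)-\tau\leq q(r)-\tau\leq q(r_0)\leq\log b+\tau-\tau\log(1+r_0).$$
So $1+r\geq e^{-2}r_0$ in all cases, and $h(v)/h_0(v)\leq a+b/(1+r)\leq a(1+e^2/\tau)$.
\end{proof}

\begin{thm}\label{pairs}
There are a smooth weight $\vp$ and an open set $\Gamma\subset W$ with the following properties, where $f=\vp-\vp_0$ and $\Om=dd^c\vp+2\eta\om$.
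\begin{enumerate}
\item $\sup_Yf=0$ and $\Om$ is K\"ahler.
\item $\int_{W\setminus\Gamma}\Om_1^2\wedge\Om_2^2\leq C\eta$.
\item On $\Gamma$ we have $G_\vp\leq3\eta^2$ and $|f_1-f_2|\leq3\log(1/\eta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\psi$ from Proposition~\ref{fixed} and let $\Sigma=\{u^\psi-P\psi\geq\eps\}$, a closed subset of $Y$. Approximate $P\psi$ uniformly by smooth weights $\phi$ such that $P\psi-\eps\leq\phi\leq P\psi$ and $\Theta=dd^c\phi+\eta\om$ is K\"ahler. The potentials \eqref{energy} of $\pi_*\Theta^2$ also converge uniformly. By Lemma~\ref{contact} and Proposition~\ref{fixed}, a sufficiently close approximation satisfies
$$\int_\Sigma\Theta^2\wedge\pi_*\Theta^2\leq C\eta .$$
Let $\Gamma$ be the set of pairs with neither point in $\Sigma$. Then $\int_{W\setminus\Gamma}\Theta_1^2\wedge\Theta_2^2\leq2C\eta$.

Put $\vp=(1-\tau)\phi+\tau\vp_0$. Then $\Om\geq(1-\tau)\Theta$, and the total masses of $\Om_1^2\wedge\Om_2^2$ and $(1-\tau)^4\Theta_1^2\wedge\Theta_2^2$ differ by $O(\eta)$. This gives (2).

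On $E_x$, let $h=e^{\eta\psi(x)}h_x$. Since $\vp\leq u+\eta\psi$, condition (b) gives $\vp\leq\log h$. Off $\Sigma$ we have $\vp\geq u+\eta\psi-2\eps\geq\log h-\tau$. Now (3) follows from Lemmas~\ref{lemG} and~\ref{window}. Finally we subtract a constant from $\vp$ to achieve $\sup f=0$. This changes neither $\Om$, nor $G_\vp$, nor $f_1-f_2$.
\end{proof}

\section{The blow-up analysis of the normalized weights}

Assume that $\eps$-obstacles exist for all $\eps>0$, and apply Theorem~\ref{pairs} along a sequence $\eta\to0$. We suppress the index and pass to subsequences freely. Put
$$B=B_\vp,\quad G=G_\vp,\quad \beta=\log\big(\tfrac12\tr_{h_0}B\big),\quad \Xi=\Om_1+2\Om_2,\quad L=\eta^{-1/10}.$$
The form $\Xi$ is K\"ahler on $W$. By \eqref{numbers}, $\Om_1^3\wedge\Om_2$ and $\Om_1\wedge\Om_2^3$ have mass $O(\eta)$. Hence
\begin{equation}\label{bad}
\int_{W\setminus\Gamma}\Xi^4\leq C\eta .
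\end{equation}
Since $f\leq0$, we have $B\leq h_0$ and $\beta\leq0$. The function $\tr_{h_0}B$ is the squared norm of the identity map $(E,h_0)\to(E,B)$, so \eqref{bern} gives $dd^c\beta\geq-C\om$.

\begin{lemma}\label{limit}
The weights $\vp$ converge to a psh weight $\vp_\infty$, and $B_\infty=B_{\vp_\infty}$ is positive definite almost everywhere. The functions $f$, $\log(B/h_0)$ and $\beta$ converge in $L^1$ and almost everywhere to the corresponding functions for $\vp_\infty$.
\end{lemma}

\begin{proof}
The functions $f$ are $\om_Y$-psh with supremum zero, so a subsequence converges in $L^1$ to some $f_\infty$. If $dd^c\vp_\infty$ had generic Lelong number $\nu>0$ along a prime divisor $D$, then $\xi-\nu D$ would be pseudo-effective. This would give $0\leq\xi^2\cdot(\xi-\nu D)<0$.

By the theorems of Siu and Skoda, $e^{-4f_\infty}$ is therefore locally integrable outside an analytic subset of $Y$ of dimension at most one. Let $Z\subsetneq X$ be its image. The semicontinuity theorem of Demailly and Koll\'ar \cite[Theorem~0.2]{DK01} shows that $e^{-3f}\to e^{-3f_\infty}$ in $L^1_{\rm loc}(\pi^{-1}(X\setminus Z))$. Along a subsequence, the integrals \eqref{L2} thus converge to finite positive limits for almost every $x$. The convergence of $\log(B/h_0)$ and $\beta$ holds in $L^1$ as well, because these functions are nonpositive and uniformly quasi-psh.
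\end{proof}

We first treat the case in which some of the mass stays at moderate depth.

\begin{prop}\label{shallow}
Suppose that $\int_{\{f_1+f_2\geq-L\}}\Xi^4\geq\kappa\int_W\Xi^4$ along the sequence, for some fixed $\kappa>0$. Then $\vp_\infty$ is quasi-Hermitian.
\end{prop}

\begin{proof}
Fix $c\in(0,1)$ so small that $\om_W=2(1-c)\om+c(\theta_1+\theta_2)$ is K\"ahler, and put
$$G'=(1-c)\log d_0^2-f_1-f_2 .$$
By \eqref{PL}, $\Xi+dd^cG'\geq\om_W$. Fix $\lambda>0$ with $(1+\lambda)^{-4}>1-\kappa$, and let $q$ be the largest $\Xi$-psh function below $-\lambda G'$. The competitors for $q$ are uniformly bounded above. So we may make $-\lambda G'$ smooth near the diagonal without changing $q$ or the contact set. By Theorem~\ref{envelope}, almost everywhere on the contact set,
$$0\leq\Xi+dd^cq=\Xi-\lambda\,dd^cG'\leq(1+\lambda)\Xi .$$
The contact set therefore carries at least the fraction $(1+\lambda)^{-4}$ of the mass of $\Xi^4$, and so it meets $\{f_1+f_2\geq-L\}$.

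The function $\Psi=(q+\lambda G')/(1+\lambda)$ satisfies
$$\Psi\leq0,\qquad \Xi+dd^c\Psi\geq\frac{\lambda}{1+\lambda}\,\om_W .$$
The sum $\Psi+f_1+2f_2$ is nonpositive and $C\om_W$-psh, and we have just found a point where it is at least $-2L$. Hence $\|\Psi\|_{L^1}\leq CL$.

Let $s=\eta^{1/5}$. The set $U=\{(1-s)G+s\Psi>3\eta^2\}$ is disjoint from $\Gamma$. Lemmas~\ref{comparison} and~\ref{lemG}, together with \eqref{bad}, give
$$\Big(\frac{s\lambda}{1+\lambda}\Big)^4\int_U\om_W^4\leq\int_U\Xi^4\leq C\eta .$$
Thus the volume of $U$ tends to zero. Since also $s\|\Psi\|_{L^1}\to0$, we conclude that $G_{\vp_\infty}\leq0$ almost everywhere.

Fix a fibre over which this inequality holds almost everywhere and $B_\infty$ is positive definite. Write $B_\infty=\det(k/h_0)\,k$ and $w=\vp_\infty-\log k$. The inequality becomes
\begin{equation}\label{hadamard}
\log d_k(v_1,v_2)^2\leq w(v_1)+2w(v_2).
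\end{equation}
By \eqref{BH}, the weights $\vp_\infty$ and $\log k$ define the same norm \eqref{L2}. Hence $\mu=e^{-3w}\theta_k$ satisfies $\int d_k(\cdot,v_2)^2\,d\mu=\frac12$ for all $v_2$. Summing over two orthogonal vectors $v_2$ shows that $\mu$ is a probability measure. Jensen's inequality and \eqref{hadamard} now give
$$\tfrac18\leq\int d_k(\cdot,v_2)^6\,e^{-3w}\theta_k\leq e^{6w(v_2)} .$$
So $w\geq-\frac12\log2$ and $e^{-3w}<3$. As $\int e^{-3w}\theta_k=1$, the set $\{w\leq1\}$ has $\theta_k$-measure at least $\frac14$. Then \eqref{green} yields $\sup w\leq5$.
\end{proof}

For the rest of the section we assume the opposite alternative:
\begin{equation}\label{deep}
\int_{\{f_1+f_2\geq-L\}}\Xi^4\longrightarrow0 .
\end{equation}

\begin{prop}\label{concentration}
Assume \eqref{deep}. Fix $\lambda\in(0,1)$ and $K>0$, and put
$$U=\{\beta<\lambda f-K\}\subset Y .$$
Then $\int_{Y\setminus U}\Om^2\wedge\om\to0$.
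\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ and a smooth weight $\sigma$ such that $\alpha=dd^c\sigma+\delta\om$ is K\"ahler. Put $g=\vp-\sigma$, so that $|g-f|\leq C_\delta$, and define on $W$
$$G''=\log d_0^2-f_1-f_2-g_2+4g_1+L/4 .$$
We have $dd^cg=\Om-\alpha+(\delta-2\eta)\om$. Once $2\eta\leq\delta$, this and \eqref{PL} give
$$dd^cG''\geq\alpha_2+\om-\Xi-4\alpha_1 .$$
Choose $s\in(0,\frac14)$ with $\lambda=(1-4s)/(1-s)$, and let $J=(1-s)G+sG''$. Then
$$\Xi+4\alpha_1+dd^cJ\geq s(\alpha_2+\om).$$

On $\Gamma'=\Gamma\cap\{f_1+f_2<-L\}$, Theorem~\ref{pairs}(3) gives
$$G''\leq3f_1-2f_2+L/4+C_\delta\leq-L/4+O(\log(1/\eta))+C_\delta .$$
So $J<0$ on $\Gamma'$ for small $\eta$. Apply Lemma~\ref{comparison} with $S=\Om_1^2$:
\begin{equation}\label{leaf}
2s^2\int_{\{J>0\}}\Om_1^2\wedge\alpha_2\wedge\om\leq\int_{W\setminus\Gamma'}\Om_1^2\wedge(\Xi+4\alpha_1)^2\leq C\delta+o(1),
\end{equation}
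where $C$ does not depend on $\delta$. For the last inequality, note that
$$\Om_1^2\wedge(\Xi+4\alpha_1)^2=4\Om_1^2\wedge\Om_2^2+4\Om_1^2\wedge(\Om_1+4\alpha_1)\wedge\Om_2 .$$
The first term has mass $o(1)$ off $\Gamma'$, by \eqref{bad} and \eqref{deep}. The second has total mass $O(\delta+\eta)$, by \eqref{numbers}.

Let $y_1\in Y\setminus U$ lie over $x$, and let $v_*$ be an eigenvector for the smaller eigenvalue of $B$ at $x$. Then $B(v)\geq e^\beta d_0(v,v_*)^2h_0(v)$. Remove from $Y_x$ the discs around $y_1$ and $[v_*]$ of a small radius depending only on $\alpha$. The remaining points $y_2$ form a set of $\alpha$-measure at least $\frac12$, and they satisfy
$$G\geq\beta-f_1-C_\delta,\qquad G''\geq3f_1+L/4-C_\delta .$$
For them, and for small $\eta$,
$$J\geq(1-s)(\beta-\lambda f_1)+sL/4-C_\delta\geq-K+sL/4-C_\delta>0 .$$
Hence \eqref{leaf} gives $\limsup\int_{Y\setminus U}\Om^2\wedge\om\leq C\delta/s^2$. Let $\delta\to0$.
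\end{proof}

The next lemma is a version of Siu's decomposition for sequences. Curvature that escapes to infinite depth forms a closed current, and this current can be subtracted in the limit.

\begin{lemma}\label{siu}
Let $g_n\leq0$ be smooth functions on $X$ converging in $L^1$ to $g$, and suppose that $T_n=C_1\om+dd^cg_n\geq0$. After passing to a subsequence, there is a closed positive current $R$ on $X$ with the following properties.
\begin{enumerate}
\item For every K\"ahler form $\gamma$ on $X$,
$$\int_XR\wedge\gamma=\lim_{K\to\infty}\limsup_{n\to\infty}\int_{\{g_n<-K\}}T_n\wedge\gamma .$$
\item Let $u_n\leq\vp_0+g_n+C$ be smooth weights with $dd^cu_n\geq-t_n\om$. If $t_n\to t$ and $u_n\to u$ in $L^1_{\rm loc}$, then $dd^cu+t\om\geq R$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. By a diagonal argument, $\chi(g_n/K)T_n$ converges to a positive current $R_K$ for each $K=2^j$. The $R_K$ decrease to a positive current $R$, which satisfies (1). Integration by parts gives
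$$\int_{\{g_n>-2K\}}dg_n\wedge d^cg_n\wedge T_n=-\int_X\max(g_n,-2K)\,dd^cg_n\wedge T_n\leq2K\int_XT_n^2 .$$
By the Cauchy--Schwarz inequality, $d(\chi(g_n/K)T_n)$ has mass $O(K^{-1/2})$. So $R$ is closed.

For (2), fix $s\in(0,1)$ and $N>0$, and put $w_n=u_n-\vp_0-(1-s)g_n$. Since $w_n\leq sg_n+C$, the function $\chi(g_n/K)$ vanishes on $\{w_n>-N\}$ when $K$ is large. Therefore
\begin{align*}
dd^c\max(w_n,-N)&\geq\mathbf 1_{\{w_n>-N\}}\,dd^cw_n\\
&\geq\mathbf 1_{\{w_n>-N\}}\big((1-s)C_1\om-t_n\om-\theta\big)-\big(1-\chi(g_n/K)\big)T_n .
\end{align*}
The set $\{w_n\leq-N\}$ has volume $O(1/N)$. Let $n\to\infty$ and use $R_K\geq R$. Then let $N\to\infty$ and $s\to0$. We get
$$dd^c(u-\vp_0-g)\geq C_1\om-t\om-\theta-(C_1\om+dd^cg-R),$$
which is (2).
\end{proof}

\begin{prop}\label{deepcase}
Assume \eqref{deep}. Then there is a function $g\in L^1(X)$ such that $\log B_\infty-g$ agrees almost everywhere with a psh weight.
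\end{prop}

\begin{proof}
Let $\bar f=\pi_*(f\om_Y)\leq0$. By \eqref{green}, $f\leq\bar f+1$. For a fixed large $C_1$, put
$$T=C_1\om+dd^c\beta\geq0,\qquad T'=C_1\om+dd^c\bar f\geq\pi_*(\om_Y\wedge\Om)\geq0 .$$
Lemma~\ref{siu} associates currents $R$ and $R'$ with the sequences $\beta$ and $\bar f$. Apply its second part to $\log B\leq\vp_0+\beta+\log2$ and to $\vp\leq\vp_0+\bar f+1$:
\begin{equation}\label{subtract}
dd^c\log B_\infty+2\om\geq R,\qquad dd^c\vp_\infty\geq R' .
\end{equation}
Thus $\xi+2[\om]-[R]$ and $\xi-[R']$ are pseudo-effective. Intersecting with $\xi^2$, we find
\begin{equation}\label{upper}
\int_XR\wedge\om\leq2\int_X\om^2,\qquad R'=0 .
\end{equation}

Fix a K\"ahler form $\gamma$ on $X$. For $K,K'\geq1$, integration by parts gives
$$\int_{\{\beta<-K,\ \bar f>-K'\}}T'\wedge\gamma\leq\frac1K\int_X(-\beta)\big(C_1\om+dd^c\max(\bar f,-K')\big)\wedge\gamma\leq\frac{CK'}{K}.$$
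Since $R'=0$, it follows that
\begin{equation}\label{Tprime}
\lim_{K\to\infty}\limsup_{\eta\to0}\int_{\{\beta<-K\}}T'\wedge\gamma=0 .
\end{equation}

Let $U$ be as in Proposition~\ref{concentration}; it lies over $\{\beta<-K\}$. By Lemma~\ref{comparison}, $\int_Udd^c(\beta-\lambda f)\wedge\Om\wedge\gamma\geq0$. As $dd^cf\geq\Om-\om_Y$, we obtain
$$\lambda\int_U\Om^2\wedge\gamma\leq\int_U(T+\om_Y)\wedge\Om\wedge\gamma\leq\int_{\{\beta<-K\}}(T+T')\wedge\gamma .$$
By Proposition~\ref{concentration}, the left side tends to $2\lambda\int_X\om\wedge\gamma$ as $\eta\to0$. Let $K\to\infty$, using \eqref{Tprime}, and then let $\lambda\to1$. This gives $\int_X(R-2\om)\wedge\gamma\geq0$.

So the class $[R]-2[\om]$ is nonnegative on the K\"ahler cone. By \eqref{upper} it vanishes on the interior point $[\om]$, and hence it is zero. Write $R=2\om+dd^cg$. Then \eqref{subtract} says that $dd^c(\log B_\infty-g)\geq0$.
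\end{proof}

\section{Proof of Theorem \ref{analytic}}\label{sec5}

The following statement contains Theorem~\ref{analytic}.

\begin{thm}\label{general}
Let $V$ satisfy \eqref{hyp}. If $V^*$ has an $\eps$-obstacle for every $\eps>0$, then it has a quasi-Hermitian psh weight.
\end{thm}

\begin{proof}
Consider the sequence of the previous section.

\emph{Case 1: \eqref{deep} fails.} Proposition~\ref{shallow} applies to a subsequence, and $\vp_\infty$ is the required weight.

\emph{Case 2: \eqref{deep} holds.} Take the psh weight of Proposition~\ref{deepcase}. On almost every fibre it agrees with $\log(e^{-g}B_\infty)$ almost everywhere. It then agrees with it everywhere on that fibre, since both are psh there.
\end{proof}

We next show that a single untwisted bundle of rank three can encode a small fractional twist of $V^*$.

\begin{prop}\label{rankthree}
Let $N$ and $H$ be line bundles on $X$, and put
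$$F_m=(V^*\ts N^{-1})\oplus(N^m\ts H).$$
If $F_m$ is RC-positive for infinitely many $m>0$, then $V^*$ has an $\eps$-obstacle for every $\eps>0$.
\end{prop}

\begin{proof}
Fix a metric on $H$ with curvature form $\gamma$. Let $h$ be an RC-positive metric on $F_m$, and put $t=1/m$. We take $m$ so large that $t\gamma\leq\eps\om$. For nonzero $v\in E_x$, $a\in N^{-1}_x$ and $b\in(N^m\ts H)_x$, define
$$\Phi(v,a,b)=(1+t)\log h(v\ts a,b)-t\log|a^m\ts b|^2,\qquad u(v)=\inf_{a,b}\Phi(v,a,b).$$
The function $\Phi$ is unchanged when $a$ and $b$ are multiplied by the same scalar, and $\Phi(\lambda v,\lambda^{-1}a,b)=\Phi(v,a,b)+\log|\lambda|^2$. So we may take $a$ to be a fixed local holomorphic frame. Then $\Phi\to+\infty$ locally uniformly as $b\to0$ or $b\to\infty$. Hence the infimum is attained and $u$ is a continuous weight.

\emph{Condition \textup{(a)}.} Let $b$ be a minimizer at $y=[v]$. Since $h$ is RC-positive, there is a holomorphic disc through $(v\ts a,b)$, with embedded projection to $X$, on which $\log h$ is strictly superharmonic. Choose a local holomorphic function $b(\cdot)$ on $E$, homogeneous of degree one, whose graph contains this disc. Then $u_y=\Phi(\cdot,a,b(\cdot))$ is a smooth local weight with $u_y\geq u$ and with equality at $y$. Moreover $dd^cu_y-t\gamma$ has a negative eigenvalue near $y$.

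The minimizers form a compact set, and constant multiples of $b(\cdot)$ serve for all nearby minimizers. So there are $r,c>0$, independent of $y$, such that $u_y'=u_y+c\operatorname{dist}(y,\cdot)^2$ is defined on the ball of radius $2r$ about $y$, and $dd^cu_y'-\eps\om$ has a negative eigenvalue throughout that ball. With a partition of unity, extend $u_y'$ from the ball of radius $r$ to a smooth global weight that is at least $u+cr^2$ outside this ball. Let $0<\eps'<\min(cr^2,t)$. By compactness, the minimum $u'$ of finitely many of the $u_y'$ satisfies $u\leq u'\leq u+\eps'$. Each $u'_y$ can equal $u'$ only in its own ball, so $u'$ satisfies (a).

\emph{Condition \textup{(b)}.} On a fixed fibre, and in a suitable coordinate $b$,
$$h(v\ts a,b)=k(v)+|b-\ell(v)|^2,$$
where $k$ is an inner product and $\ell$ is linear. Up to an additive constant, $u=\log k+\rho(s)$, where $s^2=|\ell(v)|^2/k(v)$ with $s\geq0$, and
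$$\rho(s)=\inf_{b\neq0}\big[(1+t)\log(1+|b-s|^2)-t\log|b|^2\big].$$
The inequality $|b|^2\leq(1+s^2)(1+|b-s|^2)$ and the choice $b=s+\sqrt t$ give
$$0\leq\rho(s)+t\log(1+s^2)\leq2t+t\log(1/t).$$
Let $\Lambda$ be the maximum of $1+s^2$ on the fibre, and choose $0\neq v_*\in\ker\ell$. Then $\Lambda\,d_k(v,v_*)^2\leq1+s^2\leq\Lambda$. After rescaling $k$, we therefore have
$$0\leq u'-\log k\leq-t\log d_k(\cdot,v_*)^2+3t+t\log(1/t).$$

Let $\vp\leq u'$ be a psh weight on the fibre, and put $w=\vp-\log k$. Outside the disc $\{d_k(\cdot,v_*)^2<t\}$ we have $w\leq3t+2t\log(1/t)$. Inside it, $w-\log(1-d_k(\cdot,v_*)^2)$ is subharmonic. Hence, on the whole fibre,
$$w\leq c(t):=3t+2t\log(1/t)-\log(1-t).$$
As $c(t)\to0$ when $m\to\infty$, condition (b) holds for large $m$ with $h_x=e^{c(t)}k$.
\end{proof}

\section{Applications in algebraic geometry}\label{sec6}

We now construct $V$ and prove Theorems~\ref{plane} and~\ref{main}. For an $8\times6$ matrix $A$ of linear forms on $\PP^2$, let $V_A$ be the cokernel in \eqref{steiner}. For general $A$ it is locally free with $c_1=4$ and $c_2=16$. It is stable, because $H^0(V_A(-2))=0$.

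\begin{prop}\label{generic}
For very general $A$, the bundle $V_A$ is nef and $H^0(S^jV_A)=0$ for all $j\geq1$.
\end{prop}

\begin{proof}
Twisting by $\cO(-2)$ gives $c_1=0$ and $c_2=12$. So the moduli space of stable bundles with these invariants is irreducible of dimension $45$ \cite{Bar77}. Isomorphisms between the bundles $V_A$ lift to the resolutions \eqref{steiner}. The $V_A$ therefore fill a set of dimension at least $144-(36+64-1)=45$. Both properties in the statement are countable intersections of Zariski open conditions; for nefness, see \cite[Proposition~1.4.14]{Laz}. It suffices to find one stable bundle that has them.

Let $Q=\C^3$, and use the fourth powers of the coordinates to define
$$0\longrightarrow\cO(-4)\longrightarrow Q\ts\cO\longrightarrow V'\longrightarrow0 .$$
This bundle is stable and globally generated, with $c_1=4$ and $c_2=16$. The exact sequences $0\to S^{j-1}Q\ts\cO(-4)\to S^jQ\ts\cO\to S^jV'\to0$ give
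$$H^0(S^jV')=S^jQ,\qquad H^1(S^jV')=S^{j-1}Q\ts H^2(\cO(-4)),$$
compatibly with multiplication by $Q$. Since $H^1(V'(4))=0$, the map
$$\operatorname{Ext}^1(V',V')\longrightarrow\operatorname{Hom}(Q,H^1(V'))$$
is surjective. Both $Q$ and $H^1(V')$ have dimension three. Choose a class $\kappa$ that sends a basis $q_i$ of $Q$ to a basis $p_i$ of $H^1(V')$. It acts on symmetric powers as a derivation, and so sends $\sigma\in S^jQ$ to $\sum_i(\partial\sigma/\partial q_i)\ts p_i$. This map is injective for $j\geq1$.

By stability, $\operatorname{Ext}^2(V',V')=0$. Hence $\kappa$ is tangent to a deformation $V'_z$ over a disc. Suppose that $H^0(S^jV'_z)\neq0$ for uncountably many $z$. Then the direct image on the disc has a section, which after division by a power of $z$ is nonzero on the central fibre. Its value there is killed by $\kappa$, which is impossible. Thus a very general $V'_z$ with $z$ small is stable and nef, and its positive symmetric powers have no sections.
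\end{proof}

Let $Z',Z''\subset\PP^2$ be disjoint sets of six general points each. They have Hilbert--Burch resolutions
$$0\longrightarrow\cO(-2)^3\stackrel{A'}{\longrightarrow}\cO(-1)^4\longrightarrow\mathcal I_{Z'}(2)\longrightarrow0,$$
and similarly $A''$ for $Z''$. Put $A_0=A'\oplus A''$.

\begin{prop}\label{degenerate}
If $A$ is sufficiently close to $A_0$ and $V_A$ is locally free, then $V_A^*$ has no quasi-Hermitian psh weight.
\end{prop}

\begin{proof}
Suppose that $A_j\to A_0$ and that $V_{A_j}^*$ has such a weight $\vp_j$. The bundle of lines in $V_A^*\subset\cO(1)^8$ is
$$Y_A=\{(x,[v])\in\PP^2\times\PP^7:\ A(x)^Tv=0\}.$$
Give $\cO(1)^8$ the Fubini--Study metric, and normalize $f_j=\vp_j-\log|v|^2$ by $\sup f_j=0$. Then $dd^cf_j\geq-\om_{\PP^7}$.

Over each point of $Z'\cup Z''$, the fibre of $Y_{A_0}$ is a plane. Nearby, the six equations reduce to the single equation $x_1v_1+x_2v_2=0$ in $\C^2\times\PP^2$. So $Y_{A_0}$ is irreducible, and the family $Y_A$ is smooth along the connected complement $Y^\circ$ of twelve points.

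Apply \eqref{green} on the fibre through a maximum point of $f_j$. This fibre is a line in $\PP^7$, so it contains a point at a fixed positive distance from the twelve points at which $f_j\geq-2$. By compactness of psh functions, applied in local trivializations of the family, a subsequence of $f_j$ converges in $L^1_{\rm loc}(Y^\circ)$.

Over $\PP^2\setminus(Z'\cup Z'')$, the limit gives a psh weight $\vp\leq\log|v|^2$ on $V_{A_0}^*=\cO(-2)\oplus\cO(-2)$. Along a further subsequence, the convergence holds in $L^1$ on almost every fibre. On such a fibre, the inner products $k_j$ with $|\vp_j-\log k_j|\leq5$ subconverge to a nonzero semipositive form $k$, and $\vp\geq\log k-5$. A nonzero semipositive form cannot vanish on both summands. So the restriction of $\vp$ to one summand, say the first, is not identically $-\infty$.

This summand is embedded in $\cO(1)^4$ by four cubics generating $\mathcal I_{Z'}$. The bound $\vp\leq\log|v|^2$ therefore produces a closed positive current in $c_1(\cO(2))$ with Lelong number at least one at each point of $Z'$. Blow up $Z'$, and let $l$ be the class of a line and $E_i$ the exceptional curves. The nonzero class $2l-\sum E_i$ is then pseudo-effective. But it has degree zero against the ample class $3l-\sum E_i$. This is a contradiction.
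\end{proof}

Very general matrices are dense. We fix $A$ as in both Propositions~\ref{generic} and~\ref{degenerate}.

\begin{cor}\label{pullback}
Let $\varpi:X\to\PP^2$ be a finite morphism from a smooth projective surface, and let $V=\varpi^*V_A$. Then $V$ satisfies \eqref{hyp}, and $V^*$ has no $\eps$-obstacle when $\eps$ is small.
\end{cor}

\begin{proof}
Only the last condition in \eqref{hyp} needs checking. A prime divisor $D\subset Y$ pushes forward to a nonzero effective divisor on $Y_A$, of class $j\xi+kl$ say. Then $D\cdot\xi^2=4k$, and this is nonnegative because $\xi$ is nef. If $k=0$, then $j\geq1$ and $H^0(S^jV_A)\neq0$, which is excluded.

Suppose that $V^*$ had a quasi-Hermitian psh weight $\vp$. Off the branch locus, put
$$\vp'(x,v)=\log\sum_{\varpi(x')=x}e^{\vp(x',v)} .$$
This extends to a psh weight on $V_A^*$. It is quasi-Hermitian, because a sum of inner products is an inner product. This contradicts Proposition~\ref{degenerate}. Now apply Theorem~\ref{general}.
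\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Take $V=V_A$. The class $\xi$ is nef and $\xi^2\cdot(\xi-\eps[\om])<0$, so $\xi-\eps[\om]$ is not pseudo-effective. The statement about metrics is Corollary~\ref{pullback} with $\varpi$ the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a finite morphism $\varpi:X\to\PP^2$, and put $V=\varpi^*V_A$ and $H=\varpi^*\cO(1)$. Since the Picard number is at least two, there is a line bundle $N\not\equiv0$ with $N\cdot H=0$. It is not pseudo-effective. After replacing $N$ by a large power, we may therefore assume that $\xi+N$ is not pseudo-effective on $Y$.

By Corollary~\ref{pullback} and Proposition~\ref{rankthree}, the bundle $F_m$ is not RC-positive when $m$ is large. Fix such an $m$ and set
$$F=(V^*\ts N^{-1})\oplus(N^m\ts H)\oplus H^{\oplus(r-3)} .$$
Quotients of RC-positive bundles are RC-positive, since curvature increases in quotients. So $F$ is not RC-positive.

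Suppose that $F^*$ were pseudo-effective. Then there would be a line bundle $H'$ such that $H^0(S^jF^*\ts H')\neq0$ for infinitely many $j$; see \cite[Section~4]{Yang20}. Decompose $S^jF^*$ according to the direct sum. Each section of a summand defines an effective class on $Y$. Dividing these classes by $j$ and passing to a limit, we obtain a pseudo-effective class
$$p(\xi+N)-q(mN+H)-q'H,\qquad p,q,q'\geq0,\quad p+q+q'=1 .$$
Its intersection with $\xi^2$ is $-4(q+q')H^2$, which must be nonnegative. Hence $q=q'=0$ and $\xi+N$ is pseudo-effective, contrary to the choice of $N$.
\end{proof}

\end{document}
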